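\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Strongly isotropic crystals in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic graph in $\R^d$ is strongly isotropic if each vertex is the
centroid of its neighbors and every bijection between the edges at two
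vertices is induced by an isometry of the graph. Sunada proved that the
diamond and the $K_4$ crystal are the only examples in dimension three,
and asked for the examples in higher dimensions. We classify the strongly
isotropic crystals of degree $k$ and dimension $d\le\binom k2$. They form
four infinite families, together with two sporadic crystals built from
complex reflections. We also solve the problem completely in dimensions
four and five, where there are exactly three and six affine equivalence
classes.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
The four bonds at an atom of the diamond crystal point to the corners of
a regular tetrahedron, and all 24 permutations of these bonds are realized
by isometries of the crystal. The honeycomb, with three edges at each
vertex, has the same property. Sunada~\cite{Su1} called a crystal
\emph{strongly isotropic} if any ordering of the edges at one vertex can
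be carried by a symmetry to any ordering of the edges at any other.

The condition is very restrictive. Sunada showed that the honeycomb is
the only example in the plane, and that in three dimensions the diamond
has just one companion, the chiral net of degree three that he named the
$K_4$ crystal (see also~\cite{Su2,Su3}). Both occur among the regular nets
of Delgado-Friedrichs, O'Keeffe and Yaghi~\cite{DOY}.

In~\cite{Su1}, Sunada raised the problem of finding the strongly isotropic
crystals of higher dimension. Examples are supplied by the standard
realizations~\cite{KS} of maximal abelian covers of symmetric graphs. They
include a diamond of degree $k$ in dimension $k-1$, and a crystal of degree
$k$ in dimension $\binom k2$ that covers the complete graph $K_{k+1}$.
Symmetric periodic graphs in dimension four have been studied, for
instance by Baburin~\cite{Ba}, but we know of no classification of the
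strongly isotropic ones in any dimension $d\ge4$.

Our first result extends Sunada's theorem, which is the case $k=3$, to all
degrees: we determine every strongly isotropic crystal of degree $k$ and
dimension $d\le\binom k2$ (Theorem~\ref{thm:large}). Besides the two
families above, there are two further infinite families and two sporadic
crystals, of degrees four and five, defined over $\Q(\sqrt{-7})$ and
$\Q(\sqrt{-1})$. With one exception, a crystal of degree $k$ that is not a
diamond must have dimension at least $\binom k2-1$.

Our second result is the solution of Sunada's problem in dimensions four
and five (Theorem~\ref{thm:low}). Counted up to affine equivalence, the
numbers of strongly isotropic crystals in dimensions $2,3,4,5$ are
\[
1,\ 2,\ 3,\ 6.
\]
We do not obtain a complete list in every dimension. The first case left
open is degree three in dimension six, and a list for all $k$ and $d$ would
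have to account for every finite graph with the corresponding symmetry
(Remark~\ref{rmk:wild}).

We describe a crystal by a vertex stabilizer and one edge reversal, as in
the work of Tutte~\cite{Tu} and Djokovi\'c and Miller~\cite{DM} on cubic
graphs. The main step is to show that, in our range of dimensions, these
may be taken to be the symmetric group $S_k$ and an involution commuting
with $S_{k-1}$. The involution then depends on a few angles, and the
existence of a period lattice forces certain expressions in those angles to
be integers. We make no claim that the individual examples are new as
abstract graphs; compare the abelian covers of Conder and Ma~\cite{CM}.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions, the basic trace formula,
and the four infinite families. The classification for $d\le\binom k2$ is
in Section~\ref{sec:large}, and dimensions four and five are treated in
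Section~\ref{sec:low}. Both proofs draw on a case-by-case study of edge
reversals in Section~\ref{sec:types}, which bounds the number of crystals
from above. The sporadic crystals needed to attain these bounds are
constructed in Section~\ref{sec:sporadic}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Crystals}
Let $V$ be a real Euclidean space of dimension $d\ge2$. Lattices are always
of full rank. A \emph{crystal} in $V$ is a connected, locally finite graph
$X$ whose vertex set is a closed discrete subset of $V$, and which is
invariant under the translations of some lattice. Distinct vertices are
thus distinct points, but we do not ask whether edges cross. A
\emph{symmetry} of $X$ is an isometry of $V$ that preserves $X$.

If $p$ and $q$ are adjacent, then $q-p$ is an \emph{edge vector} at $p$, and
the set of these vectors is the \emph{star} of $p$. We say that $X$ is
\emph{balanced} if every star sums to zero, as it does in a standard
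realization. The crystal $X$ is \emph{strongly isotropic of degree $k$} if
it is balanced, all stars have $k$ elements, and every bijection from the
star of a vertex $p$ to the star of a vertex $q$ is induced by a symmetry
taking $p$ to $q$. We do not require that every abstract automorphism of $X$
be a symmetry, and we do not distinguish mirror images.

In a strongly isotropic crystal each star is the vertex set of a regular
simplex centered at the origin, and the edge vectors span $V$. Hence
$3\le k\le d+1$. We write $\sigma(X)$ for the number of distinct stars.
This is invariant under affine equivalence.

\begin{lemma}\label{lem:periodic}
Let $X$ be a connected balanced graph of finite degree whose vertices lie
in a lattice of $V$ and whose edge vectors span $V$. If the isometries
preserving $X$ are transitive on its vertices, then $X$ is a crystal.
\end{lemma}

\begin{proof}
The edge vectors are bounded and lie in a lattice, so they are finite in
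number. The linear parts of the symmetries therefore form a finite group,
and the group $L$ of translations preserving $X$ has finitely many orbits
of vertices. A linear functional that vanishes on $L$ takes finitely many
values on $X$. Since $X$ is balanced and connected, the maximum principle
makes it constant on $X$, and so it is zero. Thus $L$ spans $V$.
\end{proof}

\subsection{Frames}
Let $X$ be strongly isotropic, with a vertex at the origin whose star is
$\{v_1,\dots,v_k\}$. Put
\[
v=v_k,\qquad U=\operatorname{span}(v_1,\dots,v_k),\qquad E=U\cap v^\perp.
\]
Let $H$ be the group of symmetries fixing $0$, let $B\subset H$ be the
stabilizer of $v$, and let $N\subset B$ be the kernel of the action on $U$.
Thus $H/N=S_k$ and $B/N=S_{k-1}$.

Some symmetry $t$ interchanges $0$ and $v$. It has the form
$t(z)=v+\tau z$, where
\[
\tau v=-v,\qquad \tau B\tau^{-1}=B,\qquad \tau^2\in B.
\]
We call $\tau$ a \emph{reversal}. So is every element of $\tau B$. The
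linear parts of the symmetries of $X$ form a finite group preserving the
lattice of periods; in particular, their traces are integers.

A \emph{frame} of $X$ is a triple $(H^*,\tau,v)$, where $\tau$ is a reversal
and $H^*$ is a subgroup of $H$ that maps onto $S_k$.

\begin{lemma}\label{lem:frame}
For any frame, $X$ is the orbit of the edge $[0,v]$ under $\br{H^*,t}$.
Consequently:
\begin{itemize}
\item[(a)] a subspace invariant under $H^*$ and $\tau$ is $V$ if it contains
$v$, and is zero if it is orthogonal to $v$;
\item[(b)] a subgroup of $B$ normalized by $H$ and $\tau$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit of $0$ contains every neighbor of $0$, so by connectivity it
contains every vertex. It follows that $\br{H^*,t}$ is transitive on
directed edges. Thus the images of $v$ under $\br{H^*,\tau}$ are all the
edge vectors, and they span $V$. This gives (a). A subgroup as in (b) fixes
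all of these images.
\end{proof}

A frame is \emph{reduced} if $H^*$ maps isomorphically to $S_k$, and $\tau$
is an involution commuting with the stabilizer $S_{k-1}$ of $v$ in $H^*$.
We then identify $H^*$ with $S_k$, and write $s$ for the transposition
$(k-1,k)$.

\subsection{Traces}
Let $S^\pi$ be the irreducible real representation of a symmetric group
indexed by the partition $\pi$. It is absolutely irreducible, and it
restricts to the next smaller symmetric group as the sum of the $S^\nu$ for
which $\pi/\nu$ is a single box. In a reduced frame, $U\cong S^{(k-1,1)}$
and $E\cong S^{(k-2,1)}$.

By the \emph{compression} of an operator to a subspace, we mean its
restriction followed by orthogonal projection to that subspace. Write $c$
for the content of a box (column minus row). Let $\mu\subset\nu\subset\pi$
be partitions of $k-2$, $k-1$, $k$, and consider the copy of $S^\mu$ inside
the copy of $S^\nu$ in $S^\pi$. By Young's orthogonal form (see~\cite{OV}),
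the compression of $s$ to this subspace is the scalar
\begin{equation}\label{eq:young}
\frac1{c(\pi/\nu)-c(\nu/\mu)},
\end{equation}
and the Jucys--Murphy element $\sum_{i<k-1}(i,k-1)$ acts on it as
$c(\nu/\mu)$.

\begin{lemma}\label{lem:trace}
Suppose that $V$ is multiplicity-free as an $S_k$-module for some reduced
frame. Let the scalar $\tau_{\nu\pi}$ be the compression of $\tau$ to the
copy of $S^\nu$ in $S^\pi\subset V$. For every partition $\mu$ of $k-2$,
\[
T_\mu:=\sum_{\mu\subset\nu\subset\pi}
  \frac{\tau_{\nu\pi}}{c(\pi/\nu)-c(\nu/\mu)}
\]
is an integer, where $\pi$ ranges over the constituents of $V$.
\end{lemma}

\begin{proof}
Both $s$ and $\tau$ commute with $S_{k-2}$, so they act on the multiplicity
space of $S^\mu$. This space has a basis indexed by the pairs $(\nu,\pi)$.
Since $\tau$ preserves $\nu$ and $s$ preserves $\pi$, the trace of $\tau s$
on it is $T_\mu$. This is an algebraic integer because $\tau s$ has finite
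order. It is rational because the projection onto the $S^\mu$-isotypic
component lies in $\Q[S_{k-2}]$.
\end{proof}

\subsection{Crystals from finite graphs}
Let $Y$ be a finite connected $k$-regular graph, with multiple edges
allowed. A \emph{symmetric labeling} assigns to each directed edge $e$ a
vector $w(e)$ in a fixed lattice of $V$, subject to three conditions.
\begin{itemize}
\item The labels span $V$, change sign when an edge is reversed, and sum to
zero over the edges leaving each vertex.
\item Some group of automorphisms of $Y$ acts orthogonally on $V$,
compatibly with $w$. It is transitive on vertices, and a vertex stabilizer
induces all permutations of the edges at that vertex.
\item If the labels along a walk sum to zero, then its two ends have the
same set of outgoing labels.
\end{itemize}

\begin{lemma}\label{lem:label}
For a symmetric labeling, the sums of the labels along the walks from a base
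vertex are the vertices of a strongly isotropic crystal $X$ of degree $k$.
Moreover, $\sigma(X)$ divides the number of vertices of $Y$.
\end{lemma}

\begin{proof}
By the third condition, such a sum $p$ determines the set of labels leaving
the end of the walk. Take this set as the star of $p$. It has $k$ elements
by the first two conditions. Suppose $p$ and $q$ come from walks ending at
$y$ and $gy$, where $g$ belongs to the given group. Then
$z\mapsto q+g(z-p)$ preserves $X$. These maps give all the required
symmetries, and Lemma~\ref{lem:periodic} applies. Finally, the map from
vertices of $Y$ to stars is equivariant, so its fibers have equal size.
\end{proof}

\begin{exm}\label{exm:cycle}
Suppose $Y$ has a group of automorphisms as in the second condition, and
$k\ge3$. Let $V$ be the real cycle space of $Y$, and let $w(e)$ be the
orthogonal projection of $e$ to $V$. This gives the standard realization of
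the maximal abelian cover~\cite{KS}, which we denote by $X(Y)$.

The third condition is well known (compare~\cite{BN}), and may be checked as
follows. A walk from $i$ to $j$ with zero projection is, as a chain, the
coboundary of an integer-valued function $a$. The Laplacian of $a$ is then
$e_j-e_i$. Summing over the set where $a$ is largest shows that at most one
edge leaves that set. An edge-transitive graph with cycles has no bridge, so
$a$ is constant and $i=j$.

The graph $\Theta_k$ with two vertices and $k$ parallel edges gives the
\emph{diamond} $X(\Theta_k)$, of dimension $k-1$. The crystals $X(K_{k+1})$
and $X(K_{3,3})$ have dimensions $\binom k2$ and $4$.
\end{exm}

\begin{exm}\label{exm:even}
Let $Z$ be $K_{k+1}$ with $k\ge4$, or the Petersen graph $P$. Let $V$ be the
space of real functions on the edges of $Z$ that sum to zero around each
vertex, and let $w_{ij}$ be the projection to $V$ of the edge $ij$. Let $Y$
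be the bipartite double of $Z$, and label the edge from $(i,+)$ to $(j,-)$
by $w_{ij}$. The group is generated by $\operatorname{Aut}(Z)$ and the
exchange of sides, which acts as $-1$.

Consider a walk with sum zero whose ends lie over $i$ and $j$. Its
alternating edge count is an integer-valued function orthogonal to $V$, so
it has the form $pq\mapsto a_p+a_q$. Since $Z$ is connected and not
bipartite, the $a_p$ are all integers or all halves of odd integers. If
$\mathcal A$ is the adjacency matrix of $Z$, then
\[
\pm(k+\mathcal A)a=\begin{cases}
e_i-e_j&\text{if the ends are on the same side},\\
e_i+e_j&\text{otherwise}.
\end{cases}
\]
For $K_{k+1}$, the coordinates of the left side are congruent modulo
$k-1\ge3$, so the right side is zero. For $P$, the coordinate sum
$6\sum a_p$ is divisible by $6$, so we are in the first case and
$\sum a_p=0$. The eigenvalues of $3+\mathcal A$ are $6,4,1$, so $|a|^2\le2$,
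and hence $a$ is $0$ or of the form $e_p-e_q$. The latter would give a
coordinate of absolute value at least $2$. In both cases the walk is closed.

We obtain crystals $X^+(K_{k+1})$ and $X^+(P)$, of dimensions
$\binom k2-1$ and $5$.
\end{exm}

\begin{exm}\label{exm:cube}
Let $Y$ be the graph of the cube $\{\pm1\}^k$, with the group of signed
permutations acting on $V=\bigwedge^2\R^k$. Label the edge that leaves $\xi$
in direction $i$ by $\xi_ie_i\wedge\xi$. The sum along a walk has an odd
coefficient at $e_i\wedge e_j$ exactly when its ends differ in just one of
the coordinates $i,j$. So a walk with sum zero joins $\xi$ to $\pm\xi$, and
these vertices have the same outgoing labels. We obtain a crystal
$\mathsf Q_k$ of dimension $\binom k2$. Each label determines $\pm\xi$, so
$\sigma(\mathsf Q_k)=2^{k-1}$.
\end{exm}

\section{Crystals of large degree}\label{sec:large}
In Section~\ref{sec:complex} we construct three crystals $\mathsf R_3$,
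$\mathsf R_4$, $\mathsf R_5$, where $\mathsf R_k$ has degree $k$ and
dimension $2k-2$.

\begin{thm}\label{thm:large}
A strongly isotropic crystal of degree $k\ge4$ and dimension
$d\le\binom k2$ is similar to exactly one of the crystals in
Table~\ref{tab:large}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
crystal & degree & dimension\\ \hline
$X(\Theta_k)$ & $k$ & $k-1$\\
$X^+(K_{k+1})$ & $k$ & $\binom k2-1$\\
$X(K_{k+1})$ & $k$ & $\binom k2$\\
$\mathsf Q_k$ & $k$ & $\binom k2$\\ \hline
$\mathsf R_4$ & $4$ & $6$\\
$\mathsf R_5$ & $5$ & $8$
\end{tabular}
\medskip
\caption{The strongly isotropic crystals with $k\ge4$ and $d\le\binom k2$.}
\label{tab:large}
\end{table}

\begin{cor}
Apart from the diamonds and $\mathsf R_5$, every strongly isotropic crystal
of dimension $d$ has degree at most $(1+\sqrt{8d+9})/2$. Equality holds for
infinitely many $d$.
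\end{cor}

\begin{rmk}\label{rmk:wild}
Some bound on $d$ is to be expected in a classification. By
Example~\ref{exm:cycle}, every finite connected vertex-transitive graph with
$n$ vertices whose vertex stabilizers induce $S_k$ gives a strongly
isotropic crystal of dimension $1+n(k-2)/2$. For $k=3$, these are all the
finite connected 2-arc-transitive cubic graphs.
\end{rmk}

To prove the theorem, we first control the kernel $N$. Put
$N'=\tau N\tau^{-1}$. Since $\tau^2\in B$, conjugation by $\tau$
interchanges $N$ and $N'$. Let $E_i$ be the subspace orthogonal to $v_i$ in
the span of the star of the vertex $v_i$. Then $H$ permutes the $E_i$ as it
permutes the $v_i$. Also $E_k=\tau E$, and $N'$ is the kernel of $B$ on
$E_k$.

\begin{lemma}\label{lem:kernel}
Let $k\ge3$ and $N\ne1$. Then $N$ acts on $E_k$ as a nontrivial normal
subgroup of $B/N'\cong S_{k-1}$, and $E_1,\dots,E_k$ are distinct subspaces
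of $U^\perp$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:frame}(b) gives $N\ne N'$. These groups have the same order,
so neither contains the other. This proves the first assertion. Since $E_k$
is irreducible under $B$, it has no nonzero $N$-fixed vector. Thus
$E_k\perp U$, and likewise every $E_i\perp U$.

If two of the $E_i$ coincide, then all do, by 2-transitivity. In that case
$U\oplus E_k=\R v\oplus E\oplus\tau E$ is invariant under $H$ and $\tau$, so
it equals $V$. The kernel of $H$ on $E_k$ contains $N'$. Its image in $S_k$
is therefore a nontrivial normal subgroup, and so it contains an element $g$
with $gv\ne v$.

Put $g'=\tau g\tau^{-1}$. The operators $g-1$ and $g'-1$ are supported on
$U$ and $\tau U$, and the product of the projections to these subspaces is
the projection to $\R v$. Hence
\[
\tr\bigl((g-1)(g'-1)\bigr)
 =\Bigl(\frac{\br{gv,v}}{\br{v,v}}-1\Bigr)^2
 =\Bigl(\frac{k}{k-1}\Bigr)^2.
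\]
This is not an integer, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduced}
If $k\ge4$ and $d\le\binom k2$, then $X$ has a reduced frame.
\end{lemma}

\begin{proof}
The hypothesis says that $\dim U^\perp\le\binom{k-1}2$. Suppose that
$N\ne1$. We show that $E_1+\dots+E_k$ exceeds this dimension.

If $k=4$, then each plane $E_i$ is irreducible over $\R$ under $N$. So
$E_1\cap E_2=0$, and the dimension is at least $4>3$.

Suppose $k\ge5$ and the image of $N$ in $S_{k-1}$ contains the alternating
group. Then the $E_i$ are absolutely irreducible $N$-modules. If they are
pairwise nonisomorphic, their sum has dimension $k(k-2)$. Otherwise they are
all isomorphic. Choose isometric $N$-isomorphisms $\phi_i:E_k\to E_i$, so
that each $\phi_i^*\phi_j$ is a scalar $c_{ij}$. The numbers $c_{ij}^2$ and
$c_{ij}c_{jl}c_{li}$ depend only on the subspaces. By the action of $H$,
they are independent of the choice of distinct indices. After changing signs
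of the $\phi_i$, all $c_{ij}$ with $i\ne j$ are therefore equal. Their common
value is not $1$, since the $E_i$ are distinct. So the matrix $(c_{ij})$ has
rank at least $k-1$, and the sum has dimension at least $(k-1)(k-2)$.

The remaining possibility is that $k=5$ and $N$ acts as the Klein
four-group. Then $E_k$ is a sum of three distinct characters of $N$,
permuted transitively by $B/N=S_4$. The stabilizer in $H/N=S_5$ of one of
these characters meets $S_4$ in a Sylow 2-subgroup. The only subgroups of
$S_5$ properly containing this Sylow subgroup are $S_4$ and $S_5$, so the
stabilizer has order $8$. Thus $15>6$ distinct characters occur in
$U^\perp$.

We conclude that $N=1$, $H=S_k$ and $B=S_{k-1}$. If $\tau$ induces an inner
automorphism of $B$, then some element of $\tau B$ centralizes $B$. Its
square lies in the center of $B$, which is trivial, and we have a reduced
frame.

Otherwise $k=7$, and $\tau E$ is the twist of $S^{(5,1)}$ by the outer
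automorphism, namely $S^{(2,2,2)}$. The representations of $S_7$ containing
it are $S^{(3,2,2)}$ and $S^{(2,2,2,1)}$, of dimensions $21$ and $14$. So
$U^\perp$ is $S^{(2,2,2,1)}$, possibly together with a line. The
$B$-isotypic component of such a line would be the line itself or its sum
with $\R v$. The line would thus be $\tau$-invariant, contrary to
Lemma~\ref{lem:frame}(a). Hence
\[
V=\R v\oplus E\oplus\tau E\oplus Z,\qquad Z\cong S^{(2,2,1,1)}.
\]
The element $J=\sum_{i<6}(i,6)$ has eigenvalues $-3$ and $0$ on $Z$.
By~\eqref{eq:young}, the compression of $s$ to $Z$ acts as $1/2$ and $-1$ on
these eigenspaces, so it equals $-1-J/2$. Now $s$ preserves $U$ and
$U^\perp$, while $\tau$ preserves $Z$ and interchanges $E$ and $\tau E$.
Therefore
\[
2\tr(\tau s)=\tfrac13-\tr\bigl(\tau(2+J)|_Z\bigr).
\]
Both traces are algebraic integers, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
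Choose a reduced frame. We have
\[
\dim U^\perp\le\tbinom{k-1}2=\dim S^{(k-2,1,1)}=\dim S^{(k-2,2)}+1.
\]

If $S^{(k-2,1,1)}$ occurs in $V$, then it is all of $U^\perp$.
Proposition~\ref{prp:hook} leaves at most two crystals, both of dimension
$\binom k2$.

If $S^{(k-2,2)}$ occurs, then it is all of $U^\perp$, since an additional
line is excluded just as in the preceding proof. Proposition~\ref{prp:two}
leaves at most one crystal, of dimension $\binom k2-1$.

Suppose neither occurs. By the branching rule, the sum of the trivial and
$S^{(k-1,1)}$-isotypic components for $S_k$ equals the sum of the trivial
and $S^{(k-2,1)}$-isotypic components for $S_{k-1}$. It is therefore
$\tau$-invariant, and so it is $V$. If $S^{(k-1,1)}$ occurs once, then
$\tau E=E$, so $V=U$ and $X$ is a diamond by
Proposition~\ref{prp:diamond}. Otherwise $k\le5$ by
Proposition~\ref{prp:repeat}(a), and the bound on $d$ forces the
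multiplicity to be two. Proposition~\ref{prp:repeat}(b) then leaves at most
one crystal with $(k,d)=(4,6)$ and at most one with $(k,d)=(5,8)$.

These upper bounds agree with the numbers of entries in
Table~\ref{tab:large}, so it remains to distinguish the entries with equal
degree and dimension. The number $\sigma(X(K_{k+1}))$ divides $k+1$, whereas
$\sigma(\mathsf Q_k)=2^{k-1}>k+1$. Also, $\sigma(\mathsf R_4)$ is divisible
by $7$ (Proposition~\ref{prp:R}).
\end{proof}

\section{Dimensions four and five}\label{sec:low}
The crystals $\mathsf I$, $\mathsf H_1$ and $\mathsf H_2$ in the next
statement are constructed in Section~\ref{sec:cubic}.

\begin{thm}\label{thm:low}
Up to affine equivalence, there are exactly three strongly isotropic
crystals of dimension four, namely
\[
X(\Theta_5),\quad X(K_{3,3}),\quad \mathsf R_3,
\]
and exactly six of dimension five, namely
\[
X(\Theta_6),\quad X^+(K_5),\quad X^+(P),\quad
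\mathsf I,\quad \mathsf H_1,\quad \mathsf H_2.
\]
\end{thm}

\begin{rmk}
Affine equivalence is needed here because three of the classes contain a
one-parameter family of strongly isotropic metrics, obtained by rescaling
two orthogonal summands of $V$ independently.
\end{rmk}

Theorem~\ref{thm:large} covers all degrees $k\ge4$ when $d\le6$, so the
issue is degree three.

\begin{lemma}\label{lem:cubic}
If $k=3$ and $d\le5$, then $X$ has a reduced frame. If $d\ge4$, then
$S^{(2,1)}$ occurs in $V$ exactly twice.
\end{lemma}

\begin{proof}
We first find a frame in which $H^*\cong S_3$, the reversal $\tau$ commutes
with the transposition $b\in H^*$ fixing $v$, and $\tau^2\in\{1,b\}$. This
is immediate if $N=1$. Otherwise, $N$ acts on the lines $E_1,E_2,E_3$ by
nontrivial characters, which are either all equal or all distinct.

Suppose they are equal. Their common kernel $N\cap N'$ is normalized by $H$
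and $\tau$, so it is trivial. Thus $N=\br{n}$ and $N'=\br{n'}$ have order
two, and $B=N\times N'$. The elements of $B$ that commute with $\tau$ are
$1$ and $b=nn'$. We may take $H^*$ to be generated by $b$ and the unique
subgroup of order three in $H$.

Suppose they are distinct. Then the lines are orthogonal and $d=5$. The
plane $Z=E_1\oplus E_2$ is the orthogonal complement of
$\R v\oplus E\oplus\tau E$, so it is $\tau$-invariant. The group $B$ acts on
$Z$ by all eight signed permutation matrices, with $N$ acting diagonally.
As an isotypic component with rational character, $Z$ is spanned by periods
of $X$. No larger finite subgroup of $O(Z)$ preserves a lattice, so $\tau$
also acts by a signed permutation matrix. Hence $N'$ acts diagonally. But an
element of $N'\setminus N$ interchanges $E_1$ and $E_2$. So this case does
not occur.

Now take a frame as described. If $S^{(2,1)}$ occurs only once, then
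$U+\tau E$ is the sum of $U$ and at most one sign representation. It is
invariant under $S_3$ and $\tau$, so $d\le3$. This proves the second
assertion. It also shows that in all cases the $(-1)$-eigenspace $V^-$ of
$b$ has dimension at most three.

Finally, suppose $\tau^2=b$. Then $V^-$ is a plane on which $\tau$ is a
quarter turn. Let $\theta$ act as $1$ on $U$ and as $-1$ on $U^\perp$. It
commutes with $S_3$. It commutes with $\tau$ on the fixed space of $b$,
where it is $1$ on $v$ and $-1$ on $v^\perp$. It anticommutes with $\tau$ on
$V^-$, where it is a reflection. Thus $\theta\tau\theta=\tau b$. So $\theta$
normalizes $\br{S_3,t}$ and fixes $[0,v]$, and it is a symmetry of $X$ by
Lemma~\ref{lem:frame}. The reversal $\tau\theta$ commutes with $b$, and its
square is $\tau^2b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $k=3$ and $d\in\{4,5\}$, and choose a reduced frame. In the notation of
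Section~\ref{sec:repeat}, $V$ is $U_0\otimes M$ with $\dim M=2$, together
with a trivial or a sign representation when $d=5$.

Suppose the sign representation is absent. Then
Proposition~\ref{prp:repeat}(b) gives three possibilities.
\begin{itemize}
\item $\beta=-1$ and $d=4$. The two eigenlines of $A$ split $V$ into
invariant planes, on which $\tau$ acts as $-1$ and $-b$. The components of
$v$ in both are nonzero, so by rescaling the planes we obtain a single
affine class.
\item $(\beta,\lambda)=(1,\pm1/3)$ and $d=4$. Replacing $\tau$ by $\tau b$
changes the sign of $\lambda$, so there is at most one crystal.
\item $(\beta,\lambda)=(1/3,0)$ and $d=5$. There is at most one crystal.
\end{itemize}

Now suppose $V=(U_0\otimes M)\oplus M_1$, where $M_1$ is the sign
representation. Let $C$ and $A$ be the compressions of $\tau$ to
$f\otimes M$ and $E_0\otimes M$, viewed as operators on $M$. Then $C$ is $-1$
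or a reflection. On the three-dimensional space $(E_0\otimes M)\oplus M_1$,
the involution $\tau$ has an eigenspace of dimension at least two. After
possibly replacing $\tau$ by $\tau b$, we can therefore choose an orthonormal
basis $m',m''$ of $M$ such that $\tau=-1$ on $E_0\otimes m'$. In this basis
$A=\operatorname{diag}(-1,a)$, where $|a|<1$ because $M_1$ is not
$\tau$-invariant. Put
\[
V'=U_0\otimes m',\qquad V''=(U_0\otimes m'')\oplus M_1.
\]

If $C=-1$, then $V'$ and $V''$ are invariant, and $v$ has a nonzero
component in each. The trace of $\tau s$ is $0$ on $V'$, and is $(1+3a)/2$
on $V''$ by the calculation~\eqref{eq:hook}. So $a=\pm1/3$, and rescaling the
summands leaves at most two affine classes.

If $C$ is a reflection, then it is not diagonal in the basis $m',m''$, since
otherwise $V'$ or $V''$ would be an invariant subspace containing $v$.
Multiply the action of $S_3$ by the sign character. The period lattice is
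still preserved, $M_1$ becomes trivial, and $C$ and $A$ exchange roles.
Lemma~\ref{lem:angles} now gives $a=1/3$ and $\br{Cm',m'}=0$. Up to changes
of sign of basis vectors, this determines $\tau$, and $v$ spans its
$(-1)$-eigenspace in $f\otimes M$. So there is at most one such crystal.

In total there are at most two affine classes of degree three in dimension
four, and at most four in dimension five. The crystals $X(K_{3,3})$ and
$\mathsf R_3$ are inequivalent, since $\sigma(X(K_{3,3}))$ divides $6$ and
$\sigma(\mathsf R_3)$ is divisible by $4$ (Proposition~\ref{prp:R}).
Proposition~\ref{prp:four} supplies four inequivalent crystals in dimension
five. Adding the entries of Table~\ref{tab:large} with $d=4$ or $5$ completes
the lists.
\end{proof}

\section{Reversals and integrality}\label{sec:types}
In this section we fix a reduced frame, and sort the cases by the
$S_k$-module $U^\perp$. By Lemma~\ref{lem:frame}, once $\tau$ is known up to
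isometries that commute with $S_k$ and fix $v$, the crystal is known up to
similarity.

\subsection{The diamond}
\begin{prp}\label{prp:diamond}
If $V=U$, then $X$ is similar to $X(\Theta_k)$.
\end{prp}

\begin{proof}
The reversal acts on $E$ as a scalar $\lambda=\pm1$, and
$T_{(k-2)}=(1+\lambda)/(k-1)$. For $k\ge4$, Lemma~\ref{lem:trace} forces
$\lambda=-1$. For $k=3$, we can arrange this by multiplying $\tau$ by the
generator of $S_2$. Thus $\tau=-1$, as in the diamond.
\end{proof}

\subsection{Type $(k-2,1,1)$}
Here and in the next subsection, $S^{(k-2,1)}$ occurs once in $U$ and once
in $U^\perp$. Since $\tau E\ne E$, the reversal acts on the multiplicity
space by a symmetric involution that is not diagonal. After conjugating, if
necessary, by the map that is $1$ on $U$ and $-1$ on $U^\perp$, its matrix is
\begin{equation}\label{eq:A}
\begin{pmatrix}\lambda&\sqrt{1-\lambda^2}\\
\sqrt{1-\lambda^2}&-\lambda\end{pmatrix},\qquad |\lambda|<1.
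\end{equation}
There is at most one other $S_{k-1}$-constituent of $U^\perp$, and $\tau$
acts on it by a sign $\eps$.

\begin{prp}\label{prp:hook}
For each $k\ge4$, at most two similarity classes of crystals have
$U^\perp\cong S^{(k-2,1,1)}$.
\end{prp}

\begin{proof}
We have
\begin{equation}\label{eq:hook}
T_{(k-2)}=\frac1{k-1}+\frac\lambda{k-1}+\lambda=\frac{1+k\lambda}{k-1},
\end{equation}
a formula also valid for $k=3$. This integer lies strictly between $-1$ and
$2$, so $\lambda$ is $-1/k$ or $(k-2)/k$. Next,
\[
T_{(k-3,1)}=\lambda+\frac\lambda{k-1}+\frac\eps{k-1}.
\]
The difference $(1-\eps)/(k-1)$ is an integer, so $\eps=1$.
\end{proof}

\subsection{Type $(k-2,2)$}
\begin{prp}\label{prp:two}
For each $k\ge4$, at most one similarity class of crystals has
$U^\perp\cong S^{(k-2,2)}$.
\end{prp}

\begin{proof}
This time
\[
T_{(k-2)}=\frac1{k-1}+\frac\lambda{k-1}-\lambda=\frac{1-(k-2)\lambda}{k-1}
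\]
lies strictly between $-1$ and $1$, so $\lambda=1/(k-2)$. This settles
$k=4$, where there is no sign to choose. For $k\ge5$,
\[
T_{(k-3,1)}=\lambda+\frac\lambda{k-3}+\frac\eps{k-3}=\frac{1+\eps}{k-3}.
\]
Hence $\eps=-1$, except possibly when $k=5$.

For $k=5$, use the model of $X^+(K_6)$ in Example~\ref{exm:even}, with $S_5$
fixing the index $6$, with $v=w_{56}$, and with reversal $\tau_-=-(5,6)$.
The constituent $S^{(2,2)}$ consists of the vectors supported on pairs in
$\{1,2,3,4\}$, so $\tau_-$ has $\eps=-1$. The projection $\Pi$ to this
constituent has entry $1/3$ at two such pairs that are equal or disjoint,
and $-1/6$ at two that share one element. The candidate with $\eps=1$ is
$\tau_+=\tau_-+2\Pi$. For $g=(3,4)(4,5)$,
\[
\tr\bigl((\tau_+g)^2\bigr)=\tr\bigl((\tau_-g)^2\bigr)
 +4\tr(\Pi g\tau_-g)+4\tr\bigl((\Pi g)^2\bigr).
\]
The first term is an integer. The permutation $g(5,6)g$ fixes $1$ and $2$,
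and sends $3,4$ to $5,6$, so the second term is $-4/3$.
By~\eqref{eq:young}, $\Pi g\Pi=\frac12(3,4)\Pi$, so the third term is $2$.
The total is not an integer, and $\tau_+$ is excluded.
\end{proof}

\subsection{Type $(k-1,1)$}\label{sec:repeat}
Let $U_0\subset\R^k$ be the hyperplane of vectors with coordinate sum zero.
Let $f\in U_0$ be a unit vector fixed by $S_{k-1}$, and put
$E_0=U_0\cap f^\perp$. Suppose $k\ge3$ and
\begin{equation}\label{eq:V}
V=(U_0\otimes M)\oplus M_0,
\end{equation}
where $S_k$ acts trivially on the Euclidean spaces $M$ and $M_0$.

In the next two lemmas we assume only that $\tau$ is an orthogonal involution
commuting with $S_{k-1}$, and that $\br{S_k,\tau}$ preserves a lattice. Then
$\tau$ acts on $E_0\otimes M$ as $1\otimes A$, where $A$ is a symmetric
involution. It also preserves $(f\otimes M)\oplus M_0$. Let $C$ be its
compression to $f\otimes M$, so that $C$ is a symmetric operator on $M$ of
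norm at most one. Define $\rho$ by
\begin{equation}\label{eq:rho}
kCA=1-(k-1)\rho.
\end{equation}

\begin{lemma}\label{lem:rho}
The operators $\rho$ and $\rho^*$ preserve a common lattice in $M$.
\end{lemma}

\begin{proof}
Define maps $M\to V$ by
\[
\iota_1m=(e_k-e_{k-1})\otimes m,\qquad
\iota_2m=(e_{k-1}-e_{k-2})\otimes m,\qquad \iota_0=\tau\iota_1A.
\]
For $s_1=s$, $s_2=(k-2,k-1)$ and $s_0=\tau s\tau$, we have
$1-s_j=\iota_j\iota_j^*$. Since $\tau\iota_2=\iota_2A$, we also have
$\iota_2^*\iota_1=\iota_2^*\iota_0=-1$. The components of $e_k-e_{k-1}$
along $f$ and $E_0$ have squared lengths $k/(k-1)$ and $(k-2)/(k-1)$, so
\[
\iota_1^*\iota_0=\frac{kCA+k-2}{k-1}=1-\rho.
\]
It follows that
\[
(1-s_2)(1-s_1)(1-s_0)\,\iota_2=\iota_2(1-\rho),
\]
and exchanging $s_0$ and $s_1$ gives the same formula with $\rho^*$. An
invariant lattice of $V$ meets $\iota_2(M)=(1-s_2)V$ in a lattice of that
subspace. Its preimage in $M$ has the required property.
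\end{proof}

\begin{lemma}\label{lem:angles}
Suppose $\dim M=2$ and that, in some orthonormal basis,
$C=\operatorname{diag}(-1,\beta)$ and $A$ is the matrix~\eqref{eq:A}. Then
either $(k,\beta)=(3,-1)$, or $(k,\beta,\lambda)$ is one of
\[
(3,1,\pm\tfrac13),\quad (3,\tfrac13,0),\quad (4,1,\tfrac18),\quad
(4,\tfrac14,\tfrac45),\quad (5,1,\tfrac35).
\]
\end{lemma}

\begin{proof}
Put $n=k-1$ and $z=k\beta$. Taking the trace, the determinant, and the sum
of the squares of the entries in~\eqref{eq:rho}, we find
\begin{align*}
-(k+z)\lambda&=2-n\tr\rho,\\
kz&=1-n\tr\rho+n^2\det\rho,\\
k^2+z^2&=2-2n\tr\rho+n^2\tr(\rho^*\rho).
\end{align*}
By Lemma~\ref{lem:rho}, the numbers $\tr\rho$, $\det\rho$ and
$\tr(\rho^*\rho)$ are integers. So $z$ is a rational number with integer
square, hence an integer, and $z\equiv1\pmod n$. Since $|z|\le k$, either
$z\in\{k,1,2-k\}$, or $k=3$ and $z=-3$.

The first two equations give
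\[
(k+z)(1+\lambda)=n^2\det\rho-n(z-1).
\]
Unless $z=-k$, this is a multiple of $n^2$ lying strictly between $0$ and
$2(k+z)$. For $z=2-k$ there is no such multiple. For $z=1$ it is $4$ when
$k=3$, or $9$ when $k=4$. For $z=k$ it is $4$ or $8$ when $k=3$, or $9$ when
$k=4$, or $16$ when $k=5$. These give the stated values.
\end{proof}

\begin{prp}\label{prp:repeat}
Suppose a reduced frame satisfies~\eqref{eq:V} with $\dim M\ge2$.
\begin{itemize}
\item[(a)] We have $k\le5$.
\item[(b)] If $\dim M=2$, then $X$ is determined up to similarity by a triple
$(k,\beta,\lambda)$ allowed by Lemma~\ref{lem:angles}. Its dimension is
$2k-2$ if $|\beta|=1$, and $2k-1$ otherwise.
\end{itemize}
\end{prp}

\begin{proof}
Rescale so that $v=f\otimes m_0$ with $|m_0|=1$. Then $Cm_0=-m_0$. The vector
$m_0$ is not an eigenvector of $A$, since $U$ is not $\tau$-invariant.

(a) We use an argument in the style of Kronecker. If $k\ge6$,
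then~\eqref{eq:rho} gives
\[
\|\rho\|^2\le\Bigl(\frac{k+1}{k-1}\Bigr)^2\le\frac{49}{25}<2.
\]
The characteristic polynomial of $\rho^*\rho$ has integer coefficients, by
Lemma~\ref{lem:rho}. If $x$ is a nonzero root, then all conjugates of the
algebraic integer $x-1$ lie in $(-1,1)$, so $x=1$. Hence $\|\rho\|\le1$.
Applying~\eqref{eq:rho} to the unit vector $m=Am_0$ gives
\[
-km_0=m-(k-1)\rho m.
\]
Equality holds in the triangle inequality, so $\rho m=-m$ and $m=-m_0$. This
makes $m_0$ an eigenvector of $A$, a contradiction.

(b) Extend $m_0$ to an orthonormal basis $m_0,m_1$. For a suitable sign of
$m_1$, the matrices $C$ and $A$ are as in Lemma~\ref{lem:angles}. Moreover,
\[
\tau(f\otimes m_1)=\beta f\otimes m_1+u,\qquad u\in M_0,\quad
|u|^2=1-\beta^2.
\]
The subspace $(U_0\otimes M)+\R u$ is invariant under $S_k$ and $\tau$, so
$M_0=\R u$. This gives the dimension, and shows that $\beta$ and $\lambda$
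determine the involution $\tau$.
\end{proof}

\section{Sporadic crystals}\label{sec:sporadic}
\subsection{Complex reflections}\label{sec:complex}
For $k=3,4,5$ respectively, put
\[
\delta=2+\sqrt{-2},\qquad \frac{3+\sqrt{-7}}2,\qquad 2+\sqrt{-1}.
\]
Let $R=\Z[\delta]$, the ring of integers of $\Q(\delta)$, and let
$\eta=(k-1)\delta/k-1$. Thus
\[
\eta=\frac{1+2\sqrt{-2}}3,\qquad \frac{1+3\sqrt{-7}}8,\qquad
\frac{3+4\sqrt{-1}}5.
\]
In each case $|\eta|=1$, and $\eta$ belongs to neither $\R$ nor $R$.

Regard $V=\{z\in\C^k:\sum z_i=0\}$ as a real Euclidean space of dimension
$2k-2$, with $S_k$ permuting the coordinates. Let $v$ be the projection of
$e_k$ to $V$. Define an antilinear isometric involution by
\[
\tau z=-\bar z\quad(z\in\C v),\qquad \tau z=\eta\bar z\quad(z_k=0).
\]
Let $t(z)=v+\tau z$ and $\Gamma=\br{S_k,t}$, and let $\mathsf R_k$ be the
$\Gamma$-orbit of the edge $[0,v]$. The complex-affine elements of $\Gamma$
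form a subgroup $\Gamma_0$ of index two. It is generated by complex
reflections, and so is a group of the kind studied by Popov~\cite{Po}, but
we shall not need his classification.

\begin{prp}\label{prp:R}
The graph $\mathsf R_k$ is a strongly isotropic crystal of degree $k$ and
dimension $2k-2$. Furthermore, $4$ divides $\sigma(\mathsf R_3)$, and $7$
divides $\sigma(\mathsf R_4)$.
\end{prp}

\begin{proof}
Let $\Gamma$ act on the right on complex-affine functions, by
$g^*F=F\circ g$ for $g\in\Gamma_0$, and by
$g^*F=\eta\,\overline{F\circ g}$ otherwise. Let $\mathcal F_0$ be the
$R$-span of the functions $z_i-z_j$, and put
\[
F_0=\eta-\delta z_k,\qquad \mathcal F=\mathcal F_0+RF_0.
\]
The module $\mathcal F$ is invariant under $S_k$. The component of $z$ along
$v$ is $kz_kv/(k-1)$, and $(1+\eta)k/(k-1)=\delta$. From this one computes
\[
t^*(z_i-z_j)=z_i-z_j,\qquad t^*(z_k-z_j)=z_k-z_j+F_0\qquad(i,j<k).
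\]
Since $t^*$ is an involution, $t^*F_0=-F_0$. So $\mathcal F$ is
$\Gamma$-invariant.

The values of $\mathcal F$ at $0$ form the set $\eta R$. By invariance, the
values at $g(0)$ form $\eta R$ if $g\in\Gamma_0$, and $R$ otherwise. It
follows that all vertices lie in a lattice. Since $\eta R\ne R$, it also
follows that every $g\in\Gamma$ fixing $0$ lies in $\Gamma_0$.

We claim that such a $g$ belongs to $S_k$. It is unitary, and it preserves
$\mathcal F_0$, which consists of the members of $\mathcal F$ vanishing at
$0$. The elements of $\mathcal F_0$ with squared norm $2$ are the unit
multiples of the $z_i-z_j$. So conjugation by $g$ permutes the
transpositions of $S_k$, and is an inner automorphism. By Schur's lemma, $g$
is a permutation times a scalar $u$, which must be a unit of $R$.

Now $g^*F_0-F_0\in\mathcal F_0$, so $(1-u)\delta z_k\in\mathcal F_0$. This
means that $(1-u)\delta\in kR$. For $k=3,4$ the units are $\pm1$, and
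$2\delta\notin kR$. For $k=5$ and $u\ne1$, the norm of $(1-u)\delta$ is $10$
or $20$, which is not divisible by $25$. Hence $u=1$, proving the claim.

The star of $0$ is therefore exactly $S_kv$. The real span of the edge
vectors is $S_k$-invariant and contains $U$ and $\eta E$, so it is $V$.
Lemma~\ref{lem:periodic} now shows that $\mathsf R_k$ is a strongly isotropic
crystal.

Let $G_0$ be the finite group of linear parts of $\Gamma_0$. A star spans
$V$ over $\C$, so its stabilizer in $G_0$ has order $k!$. Thus $|G_0|/k!$
divides $\sigma(\mathsf R_k)$. The complex reflections $s_1=s$,
$s_2=(k-2,k-1)$ and $s_0=\tau s\tau$ have roots
\[
\alpha_1=e_k-e_{k-1},\qquad \alpha_2=e_{k-1}-e_{k-2},\qquad
\alpha_0=\bar\eta\,\tau\alpha_1.
\]
Their Hermitian products are
$\br{\alpha_1,\alpha_2}=\br{\alpha_0,\alpha_2}=-1$ and
$\br{\alpha_0,\alpha_1}=2-\bar\delta$. Expanding the product $s_2s_1s_0$, we
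see that its complex trace is congruent to $\delta$ or $\bar\delta$ modulo
$\Z$. If this element has order $m$, then $\Q(\delta)$ lies in the $m$th
cyclotomic field. So $8$ divides $m$ when $k=3$, and $7$ divides $m$ when
$k=4$. The last assertion follows.
\end{proof}

\subsection{Cubic crystals in dimension five}\label{sec:cubic}
We already have $X^+(P)$ from Example~\ref{exm:even}. Three more crystals are
needed.

\begin{exm}
Let $Y$ be the graph of the regular dodecahedron, and index the coordinates
of $\R^6$ by the six pairs of opposite faces. Label a directed edge by
$e_a-e_b$, where $a$ and $b$ are the pairs containing the faces on its left
and right. All $30$ vectors $e_a-e_b$ occur, and they span a space $V$ of
dimension five. A symmetry $g$ of the dodecahedron acts on $V$ as $\det g$
times the induced permutation. This verifies the first two conditions for a
symmetric labeling.

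The boundary of a face has sum $\pm(6e_a-\sum_be_b)$. Hence the sum along any
closed walk has all of its coordinates congruent modulo $6$. The graph is
distance-transitive, and a zigzag path of length five joins antipodal
vertices. So any two distinct vertices are joined by a zigzag path of some
length $\ell\le5$. The sum along it is
\[
\pm(e_{a_0}-2e_{a_1}+2e_{a_2}-\dots\pm e_{a_\ell}),
\]
where $a_0,\dots,a_4$ are distinct and $a_5=a_0$. One coordinate of this
vector is zero, and another is $\pm1$ or $\pm2$. Thus every walk with sum
zero is closed. We denote the resulting crystal by $\mathsf I$.
\end{exm}

\begin{exm}
Let $X'=X(\Theta_3)$ be the honeycomb, and let $X''=X(K_4)$. Color the edges
of $X''$ by the three perfect matchings of $K_4$. Its twelve edge vectors are
distinct, so each determines a color. The honeycomb has two proper
3-colorings of its edges whose color classes are permuted by all symmetries.
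The first is by direction. For the second, color the hexagons properly with
three colors, and give each edge the color found on neither side of it.

For either choice, join $(p',p'')$ to $(q',q'')$ in $\R^2\oplus\R^3$ when
$p'q'$ and $p''q''$ are edges of the same color. Let $\mathsf H_1$ and
$\mathsf H_2$ be connected components of the two resulting graphs. Pairs of
symmetries of $X'$ and $X''$ that induce the same permutation of colors
provide all the symmetries required for strong isotropy. Those preserving a
component act irreducibly on each of $\R^2$ and $\R^3$. The span of the edge
vectors is invariant and projects onto both summands, so it is $\R^5$. By
Lemma~\ref{lem:periodic}, $\mathsf H_1$ and $\mathsf H_2$ are strongly
isotropic crystals.
\end{exm}

\begin{prp}\label{prp:four}
No two of $X^+(P)$, $\mathsf I$, $\mathsf H_1$ and $\mathsf H_2$ are affinely
equivalent.
\end{prp}

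\begin{proof}
A star of $\mathsf H_1$ is determined by one of the two stars of $X'$ and one
of the four stars of $X''$. The projection to the latter is equivariant and
onto, so $\sigma(\mathsf H_1)$ is $4$ or $8$. A star of $\mathsf H_2$
determines a colored star of $X'$. There are six of these in the second
coloring, so $6$ divides $\sigma(\mathsf H_2)$.

For $X^+(P)$ and $\mathsf I$, the number of stars divides $20$ by
Lemma~\ref{lem:label}. In both cases the alternating group of degree five
permutes the stars nontrivially, since otherwise the edge vectors would span
only a plane. So the number is $5$, $10$ or $20$.

It remains to separate these last two crystals. In the notation of
Example~\ref{exm:even}, an integer relation among the vectors $w_{pq}$ of
$X^+(P)$ has coefficients $a_p+a_q$. Their sum is $3\sum a_p$, which is
divisible by $3$. So the group generated by the edge vectors has a
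homomorphism to $\Z/3\Z$ that vanishes on no edge vector. For $\mathsf I$,
such a homomorphism would take six distinct values on the vectors $e_a-e_1$,
which is impossible.
\end{proof}

\end{document}
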